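# Relaxation to the power-law distributions of the two-variable Langevin equation: exact rates for Ito's, Stratonovich's and Zwanzig's rules

Claude

*Autonomous unpublished manuscript*

**Abstract**

Under a generalized fluctuation-dissipation relation, the Fokker-Planck equations of the two-variable Langevin equation have power-law stationary solutions. We determine when these solutions are stationary states of the dynamics, and how fast they are reached. The results hold in any dimension and for all three stochastic rules, with a potential of order $|x|^q$ and a friction of order $E^\alpha$. Apart from one borderline, we give a necessary and sufficient condition for the existence of a stationary state, which is then unique. Normalizability is not enough, because the particle may reach infinite energy in finite time. Relaxation is exponential if and only if an explicit dynamical exponent $z$ is non-positive. For $z>0$ we find the order of the total variation distance, up to constant factors, from every initial point. There are three regimes: energy diffusion, spatial diffusion and long flights.

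## 1. Introduction

Power-law energy distributions occur in many systems out of equilibrium, the kappa-distribution of space plasmas being a classical example [1]. Du [2] obtained them from the Langevin equation for position and momentum by imposing an energy-dependent fluctuation-dissipation relation (FDR). Guo and Du [3] solved the stationary Fokker-Planck (F-P) equations of this model for Ito's, Stratonovich's and Zwanzig's rules, and compared the solutions with simulations for a harmonic potential and constant friction. They later found a time-dependent solution of a momentum-space equation [4]. These works do not prove that the phase-space dynamics converges to the power law.

Relaxation to heavy-tailed states has been studied for related equations. For kinetic equations whose stationary density is a product of a function of position and a function of momentum, upper bounds are given in [5–7], and exponential convergence of a modified dynamics in [8]. Brešar and Mijatović [9] obtained polynomial lower bounds for a one-dimensional damped Hamiltonian system, sharp up to an arbitrarily small loss in the exponent. For overdamped diffusions with power-law states, Mijatović and Xie [10] determined the explosion threshold and the rates, with a similar loss in the polynomial range. The model of [3] lies outside these results. Its noise is both degenerate and multiplicative, its stationary density is not a product, and its momentum may have infinite variance.

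This leaves three questions. When is the solution of [3] a stationary state of the Langevin equation? Does it attract every initial state? At what rate? We answer them with upper and lower bounds that have no loss in the exponent. The local tool is the kinetic Poincaré inequality of Albritton, Armstrong, Mourrat and Novack [11]; see [7, 12] for versions on unbounded domains. The new step is to apply it on cells of all sizes in position and momentum, each with its own time scale, and to show that the sum of their contributions is optimal. In sec.2 we state the results and apply them to the three cases of [3]. In sec.3 we prove them, and sec.4 contains the conclusions.

## 2. Stationary states and relaxation rates of the three F-P equations

Let $x,p\in\mathbb R^d$, where $d=1$ is the setting of [3], and choose units with $m=\beta=1$. In Ito form the Langevin equation is

$$dx=p\,dt,\qquad dp=\big[-\nabla V-\gamma p+(1-\sigma)\nabla_pD\big]dt+\sqrt{2D}\,dB_t. \tag{1}$$

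The values $\sigma=1,\frac12,0$ give Ito's, Stratonovich's and Zwanzig's rules. With $E=V(x)+|p|^2/2$, the generalized FDR is

$$D=\gamma(E)H,\qquad H=1-\kappa E. \tag{2}$$

We take $\kappa<0$, the case of power-law tails. The F-P equation

$$\partial_t\varrho=-p\cdot\nabla_x\varrho+\nabla_p\cdot\big[(\nabla V+\gamma p+\sigma\nabla_pD)\varrho+D\nabla_p\varrho\big] \tag{3}$$

has the stationary solution found in [3],

$$\rho=Z^{-1}H^{1/\kappa}D^{-\sigma}. \tag{4}$$

Put $d\mu=\rho\,dx\,dp$. The constant $Z$ normalizes $\mu$ when this is possible, and $Z=1$ otherwise.

We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on the model, and $f\asymp g$ if both inequalities hold. Let $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume that $V\ge0$ and $\gamma>0$ are smooth and that, for some $q>0$ and $\alpha\in\mathbb R$,

$$1+V\asymp\langle x\rangle^q,\quad|\nabla V|\lesssim\langle x\rangle^{q-1},\quad\gamma\asymp H^\alpha,\quad|\gamma'(E)|\lesssim H^{\alpha-1}. \tag{5}$$

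No convexity, symmetry or bound on second derivatives is assumed. Define

$$\nu=\frac2{|\kappa|}+2\sigma(1+\alpha)-d,\qquad a=\frac{q\nu}2-d,\qquad b=\nu-2\alpha. \tag{6}$$

Then $H\asymp\langle x\rangle^q+|p|^2$ and $\rho\asymp H^{-(\nu+d)/2}$. Hence $\mu$ is finite exactly when $a>0$, and its position density is then of order $\langle x\rangle^{-d-a}$. For $a,b>0$ define the dynamical exponent

$$z=\begin{cases}-q\alpha, & q(1-2\alpha)\ge2, & \text{(I)}\\[2pt] 2-q(1-\alpha), & q(1-2\alpha)<2,\ \ \nu\ge2-2\alpha, & \text{(II)}\\[2pt] \dfrac{b}{1-2\alpha}-\dfrac{q\nu}2, & q(1-2\alpha)<2,\ \ \nu<2-2\alpha. & \text{(III)}\end{cases} \tag{7}$$

We call the equality $\nu=2-2\alpha$ within (II) the *logarithmic case*.

Let $W_t=(x_t,p_t)$ solve Eq.(1) up to its explosion time $\zeta$, and set $P_tf(w)=\mathbb E_w[f(W_t);\,t<\zeta]$. A *stationary state* is a probability measure $\pi$ with $\pi P_t=\pi$ for all $t$.

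**Theorem 1.**

1. If $a\le0$, there is no stationary state.
2. If $a>0$, $b>0$ and $a+z\ge0$, the process does not explode from any initial point, and $\mu$ is its only stationary state.
3. If $a>0$, and either $b<0$ or else $b>0$ and $a+z<0$, the process started from $\mu$ explodes with positive probability, and there is no stationary state.

For $\alpha\le0$ the conditions in part 2 reduce to $a>0$, since $z\ge-q\alpha$ by Eq.(14) below.

The total variation distance at time $t$ from the initial point $w$ is

$$\Delta_w(t)=\sup_{|f|\le1}|P_tf(w)-\mu(f)|.$$

It is the $L^1$ distance between $\rho$ and the probability density of $W_t$.

**Theorem 2.** Assume the conditions in part 2 of Theorem 1.

1. If $z\le0$, there is $\delta>0$ such that $\|P_tf-\mu(f)\|_{L^2(\mu)}\lesssim e^{-\delta t}\|f-\mu(f)\|_{L^2(\mu)}$, and $\Delta_w(t)\le C_we^{-\delta t}$ for every $w$.
2. If $z>0$, then for every $w$ and all large $t$,

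$$C_w^{-1}\Psi(t)\le\Delta_w(t)\le C_w\Psi(t),\qquad \Psi(t)=\begin{cases}(t\log t)^{-a/z}&\text{in the logarithmic case},\\ t^{-a/z}&\text{otherwise}.\end{cases} \tag{8}$$

Eq.(7) has the following interpretation. Particles of momentum $\xi$ in a region of size $R$ relax at the rate $\min(\gamma,\xi^2/\gamma R^2)$, as in Kramers' turnover [13]. The average of this rate over momenta is $R^{-z}$, and $\Psi(t)$ is the mass of the region that has not relaxed by time $t$. The slow process is energy diffusion in (I) and spatial diffusion in (II). In (III) the average is dominated by rare fast particles that cross the region in one flight. For $d=1$ and $\alpha=-1$, the index $b/(1-2\alpha)$ is that of the fractional diffusion limit of Lebeau and Puel [14], who had no potential.

We now apply the theorems to the three cases of [3], with $d=1$.

(a) If the friction is constant, then $\alpha=0$ and $\nu=2/|\kappa|+2\sigma-1$. A stationary state exists exactly when $q\nu>2$. Relaxation is exponential for $q\ge2$, which includes all the simulations of [3]. For $q<2$ it is algebraic, with

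$$\frac az=\frac{q\nu-2}{(2-q)\min(\nu,2)},$$

and with the logarithm at $\nu=2$. For example, $q=3/2$ and $\kappa=-4/5$ give $t^{-13/4}$ for Ito's rule, $t^{-7/4}$ for Stratonovich's and $t^{-1/3}$ for Zwanzig's.

(b) If the diffusion coefficient is constant, then $\alpha=-1$ and the three rules coincide. Relaxation is never exponential, since $z\ge q$. For $V=x^2$ a stationary state exists exactly when $|\kappa|<1$, and the distance is of order $t^{-(1/|\kappa|-1)}$.

(c) If both coefficients depend on the energy, the rule can decide whether a stationary state exists. Take $V=x^2$, $\kappa=-1/2$ and $\alpha>0$. Eq.(4) is then normalizable for all three rules, but their dynamics differ:

| Rule | Order of $\Delta_w(t)$ | Explosion |
|---|---|---|
| Ito | $t^{-(2+\alpha)/\alpha}$ for all $\alpha>0$ | never |
| Stratonovich | $t^{-(3+\alpha)/(2\alpha)}$ for $\alpha<4$ | for $\alpha>4$ |
| Zwanzig | $t^{-1/\alpha}$ for $\alpha<3/2$ | for $\alpha>3/2$ |

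## 3. Mathematical analyses

Norms and scalar products are those of $L^2(\mu)$ unless stated otherwise. Since $D\nabla_p\log\rho=-\gamma p-\sigma\nabla_pD$, the generator of Eq.(1) is $L=A+S$, where

$$A=p\cdot\nabla_x-\nabla V\cdot\nabla_p,\qquad Sf=\rho^{-1}\nabla_p\cdot(\rho D\nabla_pf).$$

The operator $A$ is antisymmetric and $AH=0$. The operator $S$ is symmetric, with dissipation

$$\mathcal E(f)=\int D|\nabla_pf|^2d\mu .$$

Let $Jf(x,p)=f(x,-p)$, so that $L^*=S-A=JLJ$.

### The semigroup

Let $P^n_t$ be the semigroup of the process killed on leaving $\{H\le n\}$.

**Lemma 1.** The adjoint of $P_t$ is $JP_tJ$. For bounded $f\in L^2(\mu)$ and $g\in C_c^\infty$,

$$\|P_tf\|^2+2\int_0^t\mathcal E(P_sf)\,ds\le\|f\|^2,\qquad\langle P_tf-f,g\rangle=\int_0^t\langle P_sf,L^*g\rangle\,ds. \tag{9}$$

The same holds for $P^n_t$ if $g$ is supported in $\{H<n\}$.

*Proof.* Replace $D$ in $S$ by $\eta(H)^2D$, where $\eta$ is smooth, compactly supported and equal to one on $[1,n+1]$. Add killing at the rate $K\psi(H)$, where $\psi$ is smooth and bounded, vanishes on $[1,n]$, and is positive beyond $n$.

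At high energy the modified motion is Hamiltonian and conserves $H$. Its semigroup therefore preserves $C_c^\infty$, by smooth dependence on initial data. On $C_c^\infty$, integration by parts gives the duality and Eq.(9), with the modified dissipation.

As $K\to\infty$ this semigroup converges pointwise and boundedly to $P^n_t$, and as $n\to\infty$ the latter converges to $P_t$. The identities pass to both limits, and the inequality does so by weak lower semicontinuity. Duality gives $\mu P_t^n\le\mu P_t\le\mu$, so the statements extend from $f\in C_c^\infty$ by density. ∎

The fields $\sqrt D\,\partial_{p_i}$, the space-time drift and their brackets span all directions in $(t,x,p)$. By Hörmander's theorem [15], distributional solutions of $\partial_tu=Lu$ are smooth. Under the same condition $P_t$ has a smooth transition density [16], and $P_tf$ is a smooth solution for $t>0$ and bounded $f$.

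Let $B_w$ be the unit ball about $w$. The solutions in $L^1((-1,1)\times B_w)$ form a Banach space of smooth functions. By the closed graph theorem, evaluation at $(0,w)$ is bounded on this space. Thus, for bounded $f$, any constant $k$ and $t\ge2$,

$$|P_tf(w)-k|\le C_w\int_{t-1}^{t+1}\!\!\int_{B_w}|P_sf-k|\,d\mu\,ds. \tag{10}$$

### The relaxation rate at scale $R$

Until the proof of Theorem 1 we assume $a,b>0$. For $R\ge1$ let $\xi$ run over the numbers $2^iR^{q/2}$, $i\ge0$, and define

$$c(R)=R^d\sum_\xi\frac{\xi^{-b}}{1+R^2\xi^{4\alpha-2}},\qquad\lambda(R)=R^ac(R),\qquad\tau(R)=\max\{1,1/\lambda(R)\}. \tag{11}$$

Each summand is comparable to

$$\min\{\xi^{-b},\,R^{-2}\xi^{2-2\alpha-\nu}\}. \tag{12}$$

In regime (I) the first entry is the smaller for every $\xi$. If $\alpha\ge\frac12$, the second is always the smaller, and its exponent is negative because $b>0$. In both cases the first summand determines the order of the sum.

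Otherwise the entries cross at $\xi_*=R^{1/(1-2\alpha)}\ge R^{q/2}$, and the terms beyond $\xi_*$ add up to order $\xi_*^{-b}$. If $\nu>2-2\alpha$, the first summand dominates. If $\nu<2-2\alpha$, those near $\xi_*$ dominate. At equality, about $\log(2R)$ terms have the same size. Since $a+d=q\nu/2$, we obtain

$$\lambda(R)\asymp R^{-z}\log(2R)\ \text{ in the logarithmic case},\qquad\lambda(R)\asymp R^{-z}\ \text{ otherwise}. \tag{13}$$

The first entry of Eq.(12) gives $\lambda(R)\lesssim R^{q\alpha}$. Each summand is also at most $\xi^{1-\nu}/(2R)$. If $q<2$, then $\nu>2d/q>1$, and so $\lambda(R)\lesssim R^{q/2-1}$. Together with Eq.(13), this yields

$$\lambda(R)\lesssim R^{q\alpha},\qquad R^{1-q/2}\lesssim\tau(R),\qquad1/\lambda(R')\lesssim\tau(R)\quad(1\le R'\le R). \tag{14}$$

### Inequalities in momentum and in phase space

Let $\bar f(x)$ be the Lebesgue average of $f(x,\cdot)$ over $|p|<\langle x\rangle^{q/2}$. The next lemma is a rescaled Hardy–Poincaré inequality; compare [17].

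**Lemma 2.** Uniformly in $x$,

$$\int\gamma|f-\bar f|^2\rho\,dp\lesssim\int D|\nabla_pf|^2\rho\,dp. \tag{15}$$

*Proof.* With $p=\langle x\rangle^{q/2}v$, the claim becomes

$$\int|g-\bar g|^2\langle v\rangle^{-d-b}dv\lesssim\int|\nabla g|^2\langle v\rangle^{2-d-b}dv,$$

where $\bar g$ is the mean over the unit ball. The Poincaré and trace inequalities control $g-\bar g$ on this ball and on its boundary. Outside it, apply along each ray Hardy's inequality

$$\int_1^\infty|g(r)-g(1)|^2r^{-1-b}dr\le\frac4{b^2}\int_1^\infty|g'(r)|^2r^{1-b}dr.\qquad∎$$

The following local inequality and its proof are those of [11], adapted to a bounded velocity domain.

**Lemma 3.** Let $X$ be a bounded, smooth, connected open set, $Y$ a ball, and $U=(0,1)\times X$. Suppose that $g,\nabla_vg,F,G\in L^2(U\times Y)$ and

$$\partial_sg-v\cdot\nabla_yg=\nabla_v\cdot F+G.$$

Then, in the Lebesgue norms on $U\times Y$,

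$$\inf_{k\in\mathbb R}\|g-k\|\le C_{X,Y}\big(\|\nabla_vg\|+\|F\|+\|G\|\big).$$

*Proof.* Let $h(s,y)$ be the mean of $g$ over $Y$, so that $\|g-h\|\le C\|\nabla_vg\|$. Choose $\psi_0,\dots,\psi_d\in C_c^\infty(Y)$ such that $\int(1,-v)\psi_i\,dv$ is the $i$th basis vector of $\mathbb R^{1+d}$. The $i$th derivative of $h$ in $(s,y)$ is then

$$\partial_ih=\int\psi_i\,(\partial_s-v\cdot\nabla_y)(h-g)\,dv+\int(G\psi_i-F\cdot\nabla\psi_i)\,dv.$$

Its $H^{-1}(U)$ norm is at most $C(\|g-h\|+\|F\|+\|G\|)$. We conclude by Nečas' inequality $\inf_k\|h-k\|_{L^2(U)}\le C\|\nabla h\|_{H^{-1}(U)}$, valid on bounded connected Lipschitz domains [18]. ∎

Set $X_0=\{|x|<2\}$ and $X_j=\{2^{j-1}<|x|<2^{j+1}\}$ for $j\ge1$, and write $c_j=c(2^j)$. When $d=1$, we treat the two half-lines separately, with the same $X_0$.

For a function $f(t,x,p)$, let $m_j(t)$ and $\mathrm{var}_j(t)$ be the mean and variance of $\bar f$ under normalized Lebesgue measure on $X_j$. Consecutive sets overlap in a fixed proportion of their volumes, so

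$$|m_{j+1}-m_j|^2\lesssim\mathrm{var}_j+\mathrm{var}_{j+1}. \tag{16}$$

Let $\mathcal E_j$ be the part of $\mathcal E$ with $x\in X_j$.

**Lemma 4.** Let $f(t)=P_tf_0$ or $P_t^nf_0$, with $f_0$ bounded. If $R=2^j$ and $T\ge R^{1-q/2}$, then, uniformly in $j$ and $n$,

$$c_j\int_0^T\mathrm{var}_j\,dt\lesssim\int_0^T\mathcal E_j(f)\,dt. \tag{17}$$

*Proof.* For each $\xi$ in Eq.(11), let $Y_\xi$ be the ball of radius $\xi/2$ about $\frac32\xi e_1$, and put $Q=X_j\times Y_\xi$. These cells are disjoint. On $Q$ we have $H\asymp\xi^2$, and $\int_Q\gamma\,d\mu\asymp R^d\xi^{-b}$.

Consider first $f=P_tf_0$. The function $g(s,y,v)=f(t_0+Rs/\xi,Ry,\xi v)$ satisfies the equation of Lemma 3, on one of two fixed domains, with

$$F=R\xi^{-3}D\nabla_vg,\qquad G=R\xi^{-2}(D\nabla_p\log\rho-\nabla V)\cdot\nabla_vg.$$

By Eq.(5) and $R^q\le\xi^2$, we have $|F|+|G|\lesssim(1+R\xi^{2\alpha-1})|\nabla_vg|$. On $Q$ the weights $\gamma$ and $\rho$ are constant up to bounded factors, and $D\asymp\gamma\xi^2$. Hence, for each time interval $I$ of length $R/\xi$, there is a constant $k$ with

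$$\frac1{1+R^2\xi^{4\alpha-2}}\int_I\!\int_Q\gamma|f-k|^2d\mu\,dt\lesssim\int_I\!\int_QD|\nabla_pf|^2d\mu\,dt.$$

For every $k$ we also have

$$R^d\xi^{-b}\,\mathrm{var}_j\lesssim\int_Q\gamma|\bar f-k|^2d\mu\le2\int_Q\gamma\big(|f-k|^2+|f-\bar f|^2\big)d\mu.$$

Since $R/\xi\le T$, we can cover $(0,T)$ by such intervals with multiplicity at most two. This gives

$$\frac{R^d\xi^{-b}}{1+R^2\xi^{4\alpha-2}}\int_0^T\mathrm{var}_j\,dt\lesssim\int_0^T\!\!\int_Q\big(D|\nabla_pf|^2+\gamma|f-\bar f|^2\big)d\mu\,dt.$$

Summing over $\xi$ and using Lemma 2 proves Eq.(17).

For $f=P^n_tf_0$, the same argument applies to the cells with $\xi^2\le\varepsilon n$, which lie in $\{H<n\}$ for a small fixed $\varepsilon$. Let $\xi_1$ be the first remaining value of $\xi$. The remaining terms of $c_j$ total at most $CR^d\xi_1^{-b}$. For a sufficiently large fixed $i$, the function $f$ vanishes on the cell $Q$ with $\xi=2^i\xi_1$. Therefore

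$$R^d\xi_1^{-b}\,\mathrm{var}_j\lesssim\int_Q\gamma|\bar f|^2d\mu=\int_Q\gamma|f-\bar f|^2d\mu\lesssim\mathcal E_j(f).\qquad∎$$

### Slowly varying observables

We next show that the constant $c(R)$ cannot be improved. Put

$$N(\chi)=\mathcal E(\chi)+\int\gamma^{-1}|A\chi|^2d\mu .$$

The first estimate is of Kipnis–Varadhan type [19].

**Lemma 5.** If $\chi\in C_c^\infty$ is even in $p$, then $I(t):=\langle\chi-P_t\chi,\chi\rangle\lesssim tN(\chi)$.

*Proof.* Since $A\chi$ is odd in $p$, we have $\langle f,A\chi\rangle=\langle f-\bar f,A\chi\rangle$. Lemma 2 then gives

$$|\langle f,L^*\chi\rangle|\lesssim\mathcal E(f)^{1/2}N(\chi)^{1/2}.$$

By Eq.(9), $2\int_0^t\mathcal E(P_s\chi)ds\le\|\chi\|^2-\|P_t\chi\|^2\le2I(t)$. The identity in Eq.(9) and the Cauchy–Schwarz inequality now give $I(t)\lesssim[tN(\chi)I(t)]^{1/2}$. ∎

Fix a smooth $\varphi:[0,\infty)\to[0,1]$ that equals one on $[0,1]$ and zero on $[2,\infty)$. For large $R$ define

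$$\chi_R=\varphi(H/R^q)\ \text{ in (I)},\qquad\chi_R=\varphi(|x|/R)\,\varphi(H/R^{2\theta})\ \text{ in (II) and (III)}.$$

Here $\theta=1/(1-2\alpha)$ if $\alpha<\frac12$. If $\alpha\ge\frac12$, take $\theta>q/2$ so large that $d-b\theta<-a-z$.

**Lemma 6.** $N(\chi_R)\lesssim c(R)$.

*Proof.* In (I), $A\chi_R=0$. The gradient is supported where $H\asymp R^q$, so $\mathcal E(\chi_R)\lesssim R^{d-qb/2}\asymp c(R)$.

In the other regimes, $\nabla_p\chi_R$ is supported where $|x|\le2R$ and $H\asymp R^{2\theta}$. Hence $\mathcal E(\chi_R)\lesssim R^{d-b\theta}\lesssim c(R)$. For $\alpha<\frac12$ the last bound comes from the term of Eq.(11) nearest $\xi_*$, and otherwise from the choice of $\theta$.

Moreover $|A\chi_R|\lesssim|p|/R$, with support where $R\le|x|\le2R$ and $|p|\lesssim R^\theta$. Splitting the momenta into dyadic shells gives

$$\int\gamma^{-1}|A\chi_R|^2d\mu\lesssim R^{d-2}\sum_{\xi\lesssim R^\theta}\xi^{2-2\alpha-\nu}\lesssim c(R),$$

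because the second entry of Eq.(12) is comparable to the minimum in this range. ∎

### Proof of Theorem 1

*Uniqueness and part 1.* We first allow arbitrary $a$ and $b$. A stationary state has a density $h$ with respect to $\mu$. It satisfies $P_t^*h=h$, and $P_t1=1$ almost everywhere on $\{h>0\}$.

For $h_k=\min(h,k)$ we have $P_t^*h_k\le h_k$. The two sides have the same finite integral, since $\int P_t^*h_k\,d\mu=\int h_kP_t1\,d\mu$. Thus $P_t^*h_k=h_k$, and Eq.(9) applied to $Jh_k$ gives $\nabla_ph_k=0$. The equation $L^*h_k=0$ then reads $p\cdot\nabla_xh_k=0$, so $h_k$ is constant for every $k$.

Consequently $\mu$ is finite and is the only possible stationary state. When $\mu$ is finite, duality shows that it is stationary exactly when $P_t1=1$ almost everywhere. By continuity this is equivalent to $P_t1\equiv1$.

*Part 2.* By Eq.(13), the condition $a+z\ge0$ is equivalent to $\sum_j1/c_j=\infty$. Take

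$$\chi=\sum_{j=j_0}^{j_1}\omega_j\chi_{2^j},\qquad\omega_j=c_j^{-1}\Big/\sum_{i=j_0}^{j_1}c_i^{-1}.$$

The supports of the functions $\nabla_p\chi_{2^j}$ have bounded overlap, as do those of $A\chi_{2^j}$. Hence

$$N(\chi)\lesssim\sum_j\omega_j^2c_j=\Big(\sum_{j=j_0}^{j_1}c_j^{-1}\Big)^{-1}.$$

Let $j_0\to\infty$, choosing $j_1$ so that $N(\chi)\to0$. Then $\chi\to1$ boundedly, and Lemma 5 gives $\mu(P_t1)\ge\langle P_t\chi,\chi\rangle\to1$. There is therefore no explosion.

*Part 3.* Suppose that there is no explosion. Then $f_n(t)=P_t^n1$ increases to one, and Eq.(9) gives

$$\int_0^1\mathcal E(f_n)\,dt\to0. \tag{18}$$

Let $b<0$. For $x\in X_0$ and $|p|\ge1$ we have $D\rho|p|^{d-1}\asymp|p|^{1-b}$, and $\int_1^\infty r^{b-1}dr<\infty$. Since $f_n$ vanishes for large $|p|$, integration along rays and the Cauchy–Schwarz inequality give

$$\int_{X_0}\int_{1<|p|<2}f_n^2\,dp\,dx\lesssim\mathcal E(f_n).$$

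This contradicts Eq.(18).

Now let $b>0$ and $a+z<0$. Then $\tau$ is bounded, so $q\ge2$ by Eq.(14), and Lemma 4 applies with $T=1$ for every $j$. For $f_n$ we have $m_j=0$ when $j$ is large. Using $\sum1/c_j<\infty$, $c_{j+1}\asymp c_j$ and Eq.(16), we find

$$m_0^2\le\Big(\sum_jc_j^{-1}\Big)\sum_jc_j|m_{j+1}-m_j|^2\lesssim\sum_jc_j\,\mathrm{var}_j.$$

Thus $\int_0^1m_0^2\,dt\to0$ by Eqs.(17) and (18), whereas $m_0\to1$. ∎

### Proof of Theorem 2

*Upper bounds.* Let $|f_0|\le1$, $f=P_tf_0$ and $\Phi(t)=\|f(t)-\mu(f_0)\|^2$. For $R=2^l$ set

$$\Gamma_R=\{|x|<R,\ |p|<R^{q/2}\}.$$

Then $\mu(\Gamma_R^c)\lesssim R^{-a}$. By Eq.(14), $1/\gamma\lesssim\tau(R)$ on $\Gamma_R$. Lemma 2 and the form of the position density give

$$\int_{\Gamma_R}|f-m_0|^2d\mu\lesssim\tau(R)\mathcal E(f)+\sum_{j\le l}2^{-aj}\big(\mathrm{var}_j+|m_j-m_0|^2\big).$$

Observe that

$$2^{-aj/2}|m_j-m_0|\le\sum_{i<j}2^{-a(j-i)/2}\,2^{-ai/2}|m_{i+1}-m_i|.$$

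By Young's convolution inequality and Eq.(16), the sum over $j\le l$ above is at most $C\sum_{j\le l}2^{-aj}\mathrm{var}_j$. Also $2^{-aj}=c_j/\lambda(2^j)\lesssim\tau(R)c_j$.

If $T\ge C\tau(R)$, Eq.(14) allows us to apply Lemma 4 for all $j\le l$. Starting at any time $t$, we obtain

$$\int_t^{t+T}\Phi(s)\,ds\lesssim\tau(R)\int_t^{t+T}\mathcal E(f(s))\,ds+TR^{-a}.$$

The function $\Phi$ is non-increasing, and the dissipation integral is at most $\Phi(t)/2$. Therefore

$$\Phi(t+T)\le C\frac{\tau(R)}T\Phi(t)+CR^{-a},\qquad T\ge C\tau(R). \tag{19}$$

After adjusting $C$, this holds for all $R\ge1$. It is an inequality of weak Poincaré type [20], with a time window adapted to $R$.

If $z\le0$, then $\tau$ is bounded. Letting $R\to\infty$ gives $\Phi(t+T)\le\Phi(t)/2$ for a fixed $T$. Iteration, homogeneity and density prove the exponential bound in $L^2(\mu)$.

If $z>0$, put $R(t)=\Psi(t)^{-1/a}$. By Eq.(13), for every fixed $K>0$ and all sufficiently large $t$,

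$$\lambda(KR(t))\asymp K^{-z}/t, \tag{20}$$

with constants independent of $K$. In Eq.(19) take $T=t$ and $R=\varepsilon R(t)$ with $\varepsilon$ small. Then

$$\Phi(2t)\le C\varepsilon^z\Phi(t)+C_\varepsilon\Psi(t).$$

Since $\Psi(t)\lesssim\Psi(2t)$, we can fix $\varepsilon$ so that

$$\frac{\Phi(2t)}{\Psi(2t)}\le\frac12\frac{\Phi(t)}{\Psi(t)}+C$$

for large $t$. Hence $\Phi\lesssim\Psi$, uniformly in $f_0$.

For $|g|\le1$, Lemma 1 gives

$$\langle P_{2t}f_0-\mu(f_0),g\rangle=\big\langle P_tf_0-\mu(f_0),\,J\big(P_tJg-\mu(g)\big)\big\rangle.$$

Each factor has norm at most $C\Psi(t)^{1/2}$. Thus $\|P_{2t}f_0-\mu(f_0)\|_{L^1(\mu)}\lesssim\Psi(t)$, and Eq.(10) gives $\Delta_w(t)\le C_w\Psi(t)$. For $z\le0$, the exponential bound on $\Delta_w$ follows directly from Eq.(10).

*Lower bound.* As in [9, 21], we compare the stationary mass of a distant set with the probability of having reached it. Let $z>0$ and $\Omega_R=\{\chi_R=0\}$. This set contains $\{|x|>CR\}$, so $\mu(\Omega_R)\ge c_*R^{-a}$ for some $c_*>0$.

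For large $R$ we have $\chi_R=1$ on $B_w$. By stationarity and Lemmas 5 and 6,

$$\int_{B_w}P_s1_{\Omega_R}\,d\mu\le\mathbb E_\mu\big[(\chi_R(W_s)-\chi_R(W_0))^2\big]=2\langle\chi_R-P_s\chi_R,\chi_R\rangle\lesssim s\lambda(R)R^{-a}.$$

Eq.(10) with $k=0$ then yields

$$P_t1_{\Omega_R}(w)\le C_w\,t\lambda(R)R^{-a}.$$

Take $R=KR(t)$. By Eq.(20), we can fix $K=K_w$ so large that the right side is at most $\frac12c_*R^{-a}$ for all large $t$. Therefore

$$\Delta_w(t)\ge\mu(\Omega_R)-P_t1_{\Omega_R}(w)\ge\tfrac12c_*K_w^{-a}\Psi(t).\qquad∎$$

## 4. Conclusions

For $b\neq0$, the power-law solution of Guo and Du is a stationary state of the Langevin equation exactly when $a>0$, $b>0$ and $a+z\ge0$. It is then unique and attracts every initial state. The approach is exponential when $z\le0$. Otherwise the total variation distance is of exact order $t^{-a/z}$, with $t$ replaced by $t\log t$ at the boundary between spatial diffusion and long flights.

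In case (a), relaxation is exponential precisely for potentials that grow at least quadratically. For weaker confinement its exponent depends on the stochastic rule. In case (b), relaxation is always algebraic. In case (c), a normalizable solution of the F-P equation may fail to be a stationary state, and the choice of rule can decide whether the particle explodes.

We have not treated the borderline $b=0$ with $a>0$, which occurs only for friction that grows with energy, or the compactly supported distributions with $\kappa>0$. The prefactors and the exponential rate $\delta$ are not computed.
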